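\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.4cm]{geometry}

\renewcommand{\mathcal}{\mathscr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\osc}[1]{{\underset{#1}{\operatorname{osc}}\,}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of heteroclinic connections]{A short construction of heteroclinic connections\\ for a nonlocal functional of oscillation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cesaroni, Dipierro, Novaga and Valdinoci proved that the one-dimensional energy made of a squared local oscillation and a double well potential has a monotone heteroclinic minimizer. We give a short and self-contained proof of their theorem.

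The energy is bounded from below by an average of energies of sequences, and the energy of a sequence does not increase if one keeps only its record values. The minimizer is then obtained directly on the whole line, as a step function.

The argument needs no symmetry or monotonicity of the potential. Its equality cases also show that all minimal heteroclinic connections are monotone.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $W$ be a nonnegative potential with two wells at $-1$ and $1$. A classical way to connect these two equilibria of the equation $\ddot q=W'(q)$ is to minimize the action
\begin{equation}\label{action}
\int_\R \left(\frac{\dot q^2(t)}{2}+W(q(t))\right)dt
\end{equation}
among the curves that travel from $-1$ to $1$. The resulting heteroclinic orbit is the separatrix in the case of the pendulum, and the profile of an interface in the Allen--Cahn model.

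The same question can be asked when the derivative in~\eqref{action} is replaced by a nonlocal quantity. Interactions with an integrable kernel were treated in~\cite{AB} and fractional seminorms in~\cite{PSV}; see~\cite{DDV} for recent developments. In~\cite{CDNV}, Cesaroni, Dipierro, Novaga and Valdinoci considered the oscillation on windows of a fixed size. Energies of this kind appear in image denoising~\cite{BKLMP}, and their minimizers in the absence of a potential were studied in~\cite{CDNVp}.\medskip

The oscillation gives little compactness, since a function of bounded energy may vary wildly at scales smaller than the window. For this reason, the existence proof in~\cite{CDNV} goes through several stages:
\begin{itemize}
\item a reduction to monotone competitors, by a case analysis which uses the shape of~$W$,
\item the solution of Dirichlet problems on bounded intervals, by compactness in $BV$ and lower semicontinuity of the oscillation functional,
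\item a second passage to the limit, as the intervals exhaust the line,
\item cut-off arguments, which identify the energy of the limit and show its minimality.
\end{itemize}
The purpose of this note is to replace these stages with a single minimization over sequences. Our only tools are the Lebesgue differentiation theorem, Tonelli's theorem, Fatou's lemma for series and a diagonal extraction.

\subsection{Assumptions and setting}

Throughout the paper, $r>0$ is fixed and the potential satisfies
\begin{equation}\label{W}
W\in C(\R),\qquad W\ge0,\qquad W(-1)=W(1)=0,\qquad W>0\ \text{ in }(-1,1).
\end{equation}
We write $c_W:=\int_{-1}^1W(s)\,ds$. For $v\in L^\infty_{\rm loc}(\R)$ and an interval $I$, we set
\[
\osc{I}v:=\sup_I v-\inf_I v
\qquad\text{and}\qquad
\mathcal{E}_I(v):=\int_I\left[\frac1{2r^2}\Big(\osc{(x-r,x+r)}v\Big)^2+W(v(x))\right]dx,
\]
and we abbreviate $\mathcal{E}:=\mathcal{E}_\R$. Following~\cite{CDNV}, we call $u\in L^\infty_{\rm loc}(\R)$ a \emph{local minimizer} if
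\[
\mathcal{E}_{(a,b)}(u)\le\mathcal{E}_{(a,b)}(v)
\]
whenever $b-a>2r$ and $v\in L^\infty_{\rm loc}(\R)$ agrees with $u$ outside $[a+r,b-r]$. The functions connecting the two wells form the class
\[
\mathcal{X}:=\Big\{v\in L^\infty(\R)\ \text{ s.t. }\lim_{x\to\pm\infty}v(x)=\pm1\Big\}.
\]

\subsection{Existence of minimal heteroclinic connections}

The result that we prove is the following.

\begin{theorem}[Existence of a monotone minimizer]\label{EX}
Let $W$ satisfy~\eqref{W}. Then there is a nondecreasing local minimizer $u\in\mathcal{X}$ such that
\begin{equation}\label{MIN}
\mathcal{E}(u)=\min_{v\in\mathcal{X}}\mathcal{E}(v)\le\min\left\{\frac4r,\ 4+c_W\right\}.
\end{equation}
In addition, $u$ is constant on $[2nr,2(n+1)r)$ for each $n\in\Z$.
\end{theorem}

This contains~\cite[Theorem~1.1]{CDNV}, where the minimum is taken over the nondecreasing elements of~$\mathcal{X}$, a smaller class to which our $u$ belongs. The hypotheses there include~\eqref{W}, and also ask that $W$ be even in $[-1,1]$, with a single local maximum, and strictly monotone on each side of this interval. The existence of a piecewise constant minimizer is obtained in~\cite[Theorem~1.6]{CDNV} under the further assumption that $W$ is of class $C^1$ in $[-1,1]$.\medskip

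Several ingredients of our proof come from earlier work. The idea of bounding the oscillation from below by a finite difference, sampling along arithmetic progressions, and turning a discrete minimizer into a step function is taken from~\cite[Lemma~4.1]{CDNV}. There it is used on bounded intervals, after the existence theorem, on the way to the Euler--Lagrange equation, and the monotonicity of the discrete minimizer is referred back to the case analysis mentioned above. The discrete energy is of Frenkel--Kontorova type, and its heteroclinic minimizers are a classical subject of Aubry--Mather theory~\cite{ALD,Ban}; see also~\cite{LC}, and~\cite{BY} for the finite difference Allen--Cahn energy. The scheme of making a minimizing sequence monotone and then centering it is the usual one for optimal profiles, as in~\cite{AB}.

The simplification has two sources. First, the sampling is performed at the outset and on the whole line, so that no limit of functions is ever taken. Second, sequences are made monotone in one step, by discarding the terms that do not set a new record. Records are a familiar device, for instance as the ladder points of a random walk~\cite[Chapter~XII]{Fel}. Here they allow us to compare the two energies term by term.

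\subsection{Monotonicity of all minimal heteroclinic connections}

By inspecting the equality cases in the proof of Theorem~\ref{EX}, we also recover~\cite[Theorem~1.3]{CDNV}, under the sole assumption~\eqref{W}.

\begin{theorem}[Global minimality and monotonicity]\label{MON}
Let $W$ satisfy~\eqref{W} and let $v\in\mathcal{X}$ be a local minimizer. Then $v$ minimizes $\mathcal{E}$ in $\mathcal{X}$ and, up to a null set, it is nondecreasing.
\end{theorem}

\subsection*{Plan of the paper}
The whole proof of Theorem~\ref{EX} is in Section~\ref{secex}. Section~\ref{secmon}, which is not needed for it, contains the proof of Theorem~\ref{MON}.

\subsection*{Notation}
Suprema, infima and limits of functions of a real variable are understood in the essential sense. The oscillation of $v$ on $(x-r,x+r)$ is then lower semicontinuous in $x$, hence measurable. Sequences are indexed by $\Z$, and energies may take the value $+\infty$. The numbering of the results quoted from~\cite{CDNV} is that of the arXiv version.

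\section{Reduction to sequences, and proof of Theorem~\ref{EX}}\label{secex}

Let $\mathcal{S}$ be the set of real sequences $w=(w_n)_{n\in\Z}$ such that $w_n\to\pm1$ as $n\to\pm\infty$. We define
\[
h(s,t):=\frac{(t-s)^2}{2r^2}+W(t),\qquad
\mathcal{J}(w):=\sum_{n\in\Z}h(w_{n-1},w_n),\qquad
m:=\inf_{\mathcal{S}}\mathcal{J}.
\]
The sequence that jumps directly from $-1$ to $1$ shows that
\begin{equation}\label{jump}
m\le\frac{2}{r^2}.
\end{equation}

We first check that only monotone sequences matter. Passing to the running maximum shortens the increments, but it creates plateaus on which the potential may be large. Since these plateaus are flat, they can be cut out without creating new increments.

\begin{lemma}\label{records}
For every $w\in\mathcal{S}$ there is a nondecreasing $z\in\mathcal{S}$ with $\mathcal{J}(z)\le\mathcal{J}(w)$.
\end{lemma}

\begin{proof}
Let
\[
M_n:=\min\Big\{1,\ \sup_{k\le n}w_k\Big\}
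\qquad\text{and}\qquad
K:=\big\{n\in\Z\ \text{ s.t. }\ M_{n-1}<M_n\ \text{ or }\ |M_n|=1\big\}.
\]
The sequence $M$ is nondecreasing and belongs to $\mathcal{S}$. We claim that
\begin{equation}\label{termwise}
h(M_{n-1},M_n)\le h(w_{n-1},w_n)\qquad\text{for all }n\in K.
\end{equation}
Indeed, if $M_{n-1}<M_n$, then
\[
w_{n-1}\le M_{n-1}<M_n=\min\{1,w_n\}\le w_n.
\]
So the increment of $M$ is at most that of $w$, while $W(M_n)$ equals either $0$ or $W(w_n)$. In the remaining case $M_{n-1}=M_n=\pm1$, and the left-hand side of~\eqref{termwise} is zero.

The set $K$ is unbounded from above and from below, since otherwise $M$ would be constant on a half-line, with a value other than $\pm1$. Hence we can list its elements as an increasing sequence $(n_j)_{j\in\Z}$, and $z_j:=M_{n_j}$ defines a nondecreasing element of $\mathcal{S}$. As $M_n=M_{n-1}$ for $n\notin K$, we have $z_{j-1}=M_{n_j-1}$. Therefore, by~\eqref{termwise},
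\begin{equation}\label{sum}
\mathcal{J}(z)=\sum_{n\in K}h(M_{n-1},M_n)\le\sum_{n\in K}h(w_{n-1},w_n)\le\mathcal{J}(w).\qedhere
\end{equation}
\end{proof}

The direct method now solves the discrete problem.

\begin{proposition}\label{discrete}
There is a nondecreasing $z\in\mathcal{S}$ with $\mathcal{J}(z)=m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{records}, there are nondecreasing $z^k\in\mathcal{S}$ with $\mathcal{J}(z^k)\to m$. They take values in $[-1,1]$, and after shifting the indices we may assume that $z^k_{-1}\le0\le z^k_0$. A diagonal subsequence converges at each index to a nondecreasing sequence $z$, and Fatou's lemma gives $\mathcal{J}(z)\le m$.

Let $\ell_-\in[-1,0]$ and $\ell_+\in[0,1]$ be the limits of $z$ at $-\infty$ and $+\infty$. Since $\sum_nW(z_n)\le m<+\infty$, we have $W(\ell_\pm)=0$, and~\eqref{W} forces $\ell_\pm=\pm1$. Thus $z\in\mathcal{S}$ and $\mathcal{J}(z)=m$.
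\end{proof}

It remains to go back from sequences to functions.

\begin{proof}[Proof of Theorem~\ref{EX}]
\noindent{\bf Step 1: a lower bound on $\mathcal{X}$.}
Let $v\in\mathcal{X}$. For a.e.~$x$, the sequence $v^x:=\big(v(x+2nr)\big)_{n\in\Z}$ belongs to $\mathcal{S}$, because the limits of $v$ hold outside a null set $N$, and $N+2r\Z$ is null too.

If $y-2r$ and $y$ are Lebesgue points of $v$, then $v(y-2r)$ and $v(y)$ are limits of averages of $v$ over subintervals of $(y-2r,y)$. Consequently,
\begin{equation}\label{leb}
v(y-2r)\ \text{ and }\ v(y)\ \text{ lie between }\ \inf_{(y-2r,y)}v\ \text{ and }\ \sup_{(y-2r,y)}v,\qquad\text{for a.e. }y.
\end{equation}
We translate the variable by $r$ in the oscillation term of $\mathcal{E}$, and use~\eqref{leb} and Tonelli's theorem, to obtain
\begin{equation}\label{slice}
\begin{split}
\mathcal{E}(v)&=\int_\R\left[\frac1{2r^2}\Big(\osc{(y-2r,y)}v\Big)^2+W(v(y))\right]dy\\
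&\ge\int_\R h\big(v(y-2r),v(y)\big)\,dy=\int_0^{2r}\mathcal{J}(v^x)\,dx\ge2rm.
\end{split}
\end{equation}

\smallskip
\noindent{\bf Step 2: a step function attains the bound.}
With $z$ as in Proposition~\ref{discrete}, let
\[
u:=z_n\qquad\text{on }[2nr,2(n+1)r),\quad n\in\Z.
\]
This is a nondecreasing element of $\mathcal{X}$. For $y\in(2nr,2(n+1)r)$, the oscillation of $u$ on $(y-2r,y)$ equals $z_n-z_{n-1}$. So the first line of~\eqref{slice} gives $\mathcal{E}(u)=2r\mathcal{J}(z)=2rm$, and $u$ minimizes $\mathcal{E}$ in $\mathcal{X}$.

\smallskip
\noindent{\bf Step 3: local minimality.}
If $v\in L^\infty_{\rm loc}(\R)$ agrees with $u$ outside $[a+r,b-r]$, then $v\in\mathcal{X}$, whence $\mathcal{E}(u)\le\mathcal{E}(v)$. The integrands of these two energies coincide outside $(a,b)$. Subtracting their common contribution, which is finite, we get $\mathcal{E}_{(a,b)}(u)\le\mathcal{E}_{(a,b)}(v)$.

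\smallskip
\noindent{\bf Step 4: the energy estimate.}
By~\eqref{jump}, $\mathcal{E}(u)=2rm\le4/r$. Next, let $v(x):=\max\{-1,\min\{1,x\}\}$. The oscillation of $v$ on $(x-r,x+r)$ is the length of $(x-r,x+r)\cap(-1,1)$, which is at most $2r$ and has integral $4r$ over $x\in\R$. Hence
\[
\mathcal{E}(u)\le\mathcal{E}(v)\le\frac{2r\cdot4r}{2r^2}+c_W=4+c_W,
\]
and~\eqref{MIN} is proved.
\end{proof}

\section{The equality cases, and proof of Theorem~\ref{MON}}\label{secmon}

Let $v\in\mathcal{X}$ be a local minimizer, and let $u$ be the function constructed in Section~\ref{secex}.

\medskip
\noindent{\bf Step 1: $v$ minimizes $\mathcal{E}$ in $\mathcal{X}$.}
For $R>r$, let $v_R$ be equal to $u$ in $[-R,R]$ and to $v$ elsewhere. The energy integrands of $v_R$ and $u$ coincide in $(-R+r,R-r)$, so the local minimality of $v$ yields
\[
\mathcal{E}_{(-R-r,R+r)}(v)\le\mathcal{E}_{(-R-r,R+r)}(v_R)\le\mathcal{E}(u)+\mathcal{E}_{(-R-r,-R+r)}(v_R)+\mathcal{E}_{(R-r,R+r)}(v_R).
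\]
The last two terms tend to zero as $R\to+\infty$, because both $u$ and $v$ tend to $\pm1$ at $\pm\infty$, and $W$ is continuous and vanishes at $\pm1$. Thus $\mathcal{E}(v)\le\mathcal{E}(u)=2rm$, and both inequalities in~\eqref{slice} are equalities. This means that
\begin{equation}\label{equal}
\mathcal{J}(v^x)=m\quad\text{for a.e. }x,
\qquad\text{and}\qquad
\osc{(y-2r,y)}v=|v(y)-v(y-2r)|\quad\text{for a.e. }y.
\end{equation}

\medskip
\noindent{\bf Step 2: every minimizer of $\mathcal{J}$ in $\mathcal{S}$ is nondecreasing.}
Suppose that $w\in\mathcal{S}$, $\mathcal{J}(w)=m$ and $w_n<w_{n-1}$ for some $n$. In the notation of Lemma~\ref{records}, we then have $M_n=M_{n-1}$, so that either $n\notin K$ or $h(M_{n-1},M_n)=0$. In both cases, the index $n$ contributes nothing to the first sum in~\eqref{sum}, and we reach the contradiction
\[
\mathcal{J}(z)\le\mathcal{J}(w)-h(w_{n-1},w_n)<m.
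\]

\medskip
\noindent{\bf Step 3: $v$ is nondecreasing.}
By~\eqref{equal} and Step~2, the oscillation of $v$ on $(y-2r,y)$ equals $v(y)-v(y-2r)$ for a.e.~$y$. In view of~\eqref{leb}, it follows that
\[
v(y)=\sup_{(y-2r,y)}v
\]
for all $y$ in a set $G$ of full measure, which we may take to consist of Lebesgue points of $v$. In particular, $v(x)\le v(y)$ whenever $x,y\in G$ and $0<y-x<2r$. Since $G$ is dense, any two of its points are joined by a finite increasing chain in $G$ with steps shorter than $2r$. Hence $v$ is nondecreasing on $G$, which completes the proof of Theorem~\ref{MON}.\qed

\end{document}
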